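\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title{Large deviations for the empirical measure of\\ branching particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Sanov-type theorems for supercritical branching Markov processes. Given the genealogy, the empirical distribution of the particles satisfies a large deviation principle whose speed is the size of the population and whose rate function is convex and deterministic. This holds for all conservative locally elliptic diffusions and pure jump processes, with no ergodicity assumption. For diffusions whose inward drift has asymptotic slope $\mu$, the rate function has a single zero when the growth rate is below $2\mu$, and it degenerates above $2\mu$, whatever the spectral gap. For the Ornstein--Uhlenbeck system we find the slower large deviation principles which take over at and above the threshold. Their rate functions are explicit, and the second one is random. We also treat systems with a position-dependent branching rate whose population is required to be large. There the rate function is the support function of the set of initial data for which the F-KPP equation does not blow up.

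\medskip\noindent
MSC: primary 60F10, 60J80; secondary 60J60, 35K58.\\
Keywords: branching particle systems, large deviations, Sanov's theorem, Ornstein--Uhlenbeck process.
\end{abstract}

\section{Introduction}

Let $\{X_t\}_{t\ge0}$ be a branching particle system started from one particle at a point $x$. The particles move independently according to a Markov process. At rate $\lambda>0$ each of them is replaced, at its current position, by a random number of children with generating function $F$. We assume $F'(1)>1$ and $F''(1)<\infty$. On survival the number of particles $|X_t|$ grows exponentially at the rate
\[ \lambda_p:=\lambda(F'(1)-1). \]
We regard $X_t$ as a point measure and study the empirical distribution $L_t:=X_t/|X_t|$.

If the motion is the Ornstein--Uhlenbeck (OU) process
\begin{equation}\label{eq:ou}
\mathrm d\xi_t=-\mu\xi_t\dd t+\sigma\dd B_t
\end{equation}
in $\R^d$, then $L_t$ converges to its Gaussian equilibrium $\varphi$. Adamczak and Mi{\l}o\'s \cite{AM} proved the accompanying central limit theorem and found three regimes, according to the sign of $\lambda_p-2\mu$. Among the problems they raised were general motions, position-dependent branching rates and the large deviation principle (LDP). Laws of large numbers \cite{EHK,BBC} and central limit theorems \cite{RSZ,DH,CZ} are now available for wide classes of systems. This paper provides the large deviation theory.

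The question needs some care. With probability $e^{-\lambda t}$ no branching occurs before time $t$, so unconditional deviation probabilities are dominated by small populations. One can exclude this effect by fixing the genealogical tree (the \emph{quenched} problem) or by requiring the population to be large (the \emph{annealed} problem). We solve both.

Theorem \ref{thm:quenched} says that for almost every infinite tree $L_t$ satisfies an LDP with speed $|X_t|$ and a deterministic convex rate function $I$. Its only hypothesis is a local one at the starting point. Whether $I$ detects every departure from equilibrium depends on the behaviour of the motion at infinity. Consider a diffusion in $\R^d$ with
\begin{equation}\label{eq:diff}
\mathrm d\xi_t=b(\xi_t)\dd t+\sigma\dd B_t,\qquad \lim_{|y|\to\infty}\frac{y\cdot b(y)}{|y|^2}=-\mu,\quad \mu\in(0,\infty],
\end{equation}
where $\sigma>0$ and $b$ is locally Lipschitz, and write $\varphi$ for its invariant law.
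\begin{description}
\item[Small branching rate: $\lambda_p<2\mu$.] The only zero of $I$ is $\varphi$ (Theorem \ref{thm:small}). As in Sanov's theorem, deviations are exponentially unlikely in the number of particles.
\item[Critical branching rate: $\lambda_p=2\mu$.] For the OU system a second LDP holds, with speed $|X_t|/t$ (Theorem \ref{thm:critical}). Only mixtures $\varphi*m$ of translates of $\varphi$ can occur at this speed. Their cost is a constant times the second moment of $m$.
\item[Large branching rate: $\lambda_p>2\mu$.] The speed of deviations falls to $|X_t|^{2\mu/\lambda_p+o(1)}$ (Theorem \ref{thm:exponent}). For the OU system there is an LDP with speed $e^{2\mu t}$ (Theorem \ref{thm:large}). Its rate function is an energy on the infinite tree, and it is random.
\end{description}
In the annealed problem we allow a position-dependent, possibly unbounded, branching rate $\beta$. Theorem \ref{thm:annealed} expresses the rate function through the blow-up threshold of the F-KPP equation, and Theorem \ref{thm:zeros} identifies its zeros.

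We know of no earlier LDP at the speed of the population size for supercritical branching diffusions. The closest work is of three kinds. First, deviation inequalities and moderate deviations for bifurcating Markov chains were obtained under uniform ergodicity or contraction assumptions in \cite{BDG,BP,BEG}. Those upper bounds already show a competition between growth and mixing. Second, the empirical distribution of a branching random walk on the diffusive scale was studied in \cite{LP,CH}. For regular trees Zhang and Zhu \cite{ZZ} recently proved an LDP whose speed is a power of the generation and whose rate is a tree energy; Theorem \ref{thm:large} is of a similar nature. Third, there are LDPs with finitely many types, for trees conditioned on their total size \cite{DMS} and for reinforced chains of urn type \cite{BW}. Conditioning on a large generation was introduced for Galton--Watson processes by Ney and Vidyashankar \cite{NV}.

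Both general theorems rest on superadditivity, in the tradition of Ruelle and Lanford (see \cite[Chapter 6]{DZ}). A deviation which can be produced in one subtree can be reproduced in all subtrees of the same height, so no mixing estimate is needed. To get almost sure limits we count the defects of superadditivity with random characteristics, as in Nerman's theory \cite{Ne}. The threshold $2\mu$ comes from a Lyapunov function weighted by future family sizes. The annealed upper bound adapts the concave change of unknown of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}.

Section \ref{sec:def} fixes the setting and Section \ref{sec:res} states the results. The proofs are in Section \ref{sec:proofs}, except for two facts on Galton--Watson trees, which are proved in the Appendix.

\section{Definitions and notation}\label{sec:def}

\subsection{Notation}

The state space $E$ is a locally compact separable metric space, and $\bar E=E\cup\{\infty\}$ is its one-point compactification. The set $\cP$ of probability measures on $\bar E$ is compact in the weak topology. We write $\ip\eta f=\int f\dd\eta$, and $|\eta|$ for the mass of a positive measure. Fix a dense sequence $f_1=1,f_2,\dots$ in the unit ball of $C(\bar E)$ and put
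\[ \|\eta\|:=\sum_{j\ge1}2^{-j}|\ip\eta{f_j}|. \]
This norm is at most the total variation, and it metrises weak convergence of finite positive measures. We say that $L_t$ satisfies the LDP with speed $a_t$ and rate function $I$ if $I$ is lower semicontinuous and, for all Borel sets $A$,
\[ -\inf_{A^\circ}I\le\liminf_{t\to\infty}\frac{\log\Pb(L_t\in A)}{a_t}\le\limsup_{t\to\infty}\frac{\log\Pb(L_t\in A)}{a_t}\le-\inf_{\bar A}I. \]
If $I(\nu)=\infty$ whenever $\nu(\{\infty\})>0$, then the LDP also holds in the space of probability measures on $E$, with compact level sets \cite[Lemma 4.1.5]{DZ}.

The motion $\xi$ is a conservative c\`adl\`ag strong Markov process on $E$ with Borel transition kernels $P_t$. Our standing assumption concerns the starting point $x$.
\begin{description}
\item[(A)] There is a Borel set $K\ni x$ such that
\begin{description}
\item[(A1)] $\inf\{P_s(y,K):y\in K,\ 0\le s\le1\}>0$;
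\item[(A2)] for all $0<s<s'$ there is $C<\infty$ with $P_s(x,\cdot)\le CP_{s'}(y,\cdot)$ for all $y\in K$.
\end{description}
\end{description}
A pure jump process satisfies (A) with $K=\{x\}$. A locally uniformly elliptic diffusion with locally Lipschitz coefficients satisfies it with $K$ a small closed ball: (A1) follows from the local Gaussian lower bound for the heat kernel, and (A2) is the parabolic Harnack inequality.

To pass from integer to real times we use the condition
\begin{description}
\item[(U)] $\sup_{y\in E}\E_y\|\delta_{\xi_s}-\delta_y\|\to0$ as $s\to0$.
\end{description}
It holds for Feller processes, including \eqref{eq:diff} with $\mu<\infty$, and for jump processes with bounded rates.

Let $T$ be the genealogical tree, including the lifetimes. We write $\Pb^T$ and $\E^T$ for probability and expectation given $T$, with a subscript $y$ if the first particle starts at $y$ instead of $x$. The set of particles alive at time $s$ is $N_s$, and $T_w$ is the tree growing from $w\in N_s$ after time $s$. For $u\in N_n$ and $s\le n$, the ancestor of $u$ in $N_s$ is $u_s$ and its position is $\xi_u(s)$. When the final time $n$ is clear, $D_w\subset N_n$ denotes the set of descendants of $w\in N_s$. The first branching time is $\tau$.

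\subsection{Basic facts on the Galton--Watson process}

Put $\rho:=e^{\lambda_p}$. The martingale $V_t:=e^{-\lambda_pt}|X_t|$ is bounded in $L^2$, so $V^*:=\sup_tV_t\in L^2$. Its limit $V_\infty$ is a.s.\ positive on survival, and $\E V_\infty^2=\lambda F''(1)/\lambda_p$; see \cite[Chapter III]{AN}. On survival there is a probability measure $\mm$ on the infinite rays $\zeta=(\zeta_s)_{s\ge0}$ of $T$ which gives the rays through $w\in N_s$ the mass
\[ \mm(w):=e^{-\lambda_ps}V_\infty(T_w)/V_\infty=\lim_{n\to\infty}|D_w|/|X_n|. \]
Since $\sum_j\E\sum_{w\in N_j}\rho^{-2j}V_\infty(T_w)^2<\infty$, we have $\max_{w\in N_j}\mm(w)\to0$ a.s.

The first fact below is a lattice variant of Nerman's strong law \cite{Ne}. The second is an ergodic theorem along a typical line of descent.

\begin{fact}\label{fact:count}
Let $\chi_0,\chi_1,\dots$ be nonnegative functions of the tree such that $\sup_k\rho^{-k}\chi_k\in L^2$ and $\sum_k\rho^{-k}\E\chi_k<\infty$. Then a.s.\ on survival
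\[ \frac1{|X_n|}\sum_{k=0}^n\ \sum_{w\in N_{n-k}}\chi_k(T_w)\longrightarrow\sum_{k\ge0}\rho^{-k}\E\chi_k. \]
\end{fact}

\begin{fact}\label{fact:ray}
Let $M\in(0,\infty]$ and $\eps>0$. Almost surely on survival, all but $o(|X_n|)$ particles $u\in N_n$ satisfy
\[ \Big|\frac1n\int_0^n\big(V_{n-s}(T_{u_s})\wedge M\big)\dd s-\E\big[V_\infty(V_\infty\wedge M)\big]\Big|\le\eps. \]
\end{fact}

\section{Results}\label{sec:res}

In Theorems \ref{thm:quenched}--\ref{thm:large}, ``almost surely'' means for almost every tree $T$ on the event of survival. Time tends to infinity along the integers, and along the reals whenever (U) holds.

\begin{theorem}\label{thm:quenched}
Assume (A). There is a deterministic functional $\Lambda$ on $C(\bar E)$ such that almost surely
\[ \lim_{t\to\infty}\frac1{|X_t|}\log\E^Te^{\ip{X_t}f}=\Lambda(f)\qquad\text{for all }f\in C(\bar E). \]
Almost surely, $L_t$ satisfies under $\Pb^T$ the LDP in $\cP$ with speed $|X_t|$ and rate function
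\[ I(\nu):=\sup_{f\in C(\bar E)}\big\{\ip\nu f-\Lambda(f)\big\}. \]
\end{theorem}

\subsection{Small branching rate: $\lambda_p<2\mu$}

\begin{theorem}\label{thm:small}
Let the motion be \eqref{eq:diff} and let $\lambda_p<2\mu$. Then $I(\nu)=0$ if and only if $\nu=\varphi$. Moreover $I(\nu)=\infty$ if $\nu(\{\infty\})>0$, so the LDP holds in the space of probability measures on $\R^d$.
\end{theorem}

\subsection{Critical branching rate: $\lambda_p=2\mu$}

Put $c_*:=\sigma^2\E V_\infty^2=\sigma^2\lambda F''(1)/\lambda_p$. For the OU process define
\[ J(\nu):=\frac1{2c_*}\int_{\R^d}|y|^2\,m(\mathrm dy)\quad\text{if }\nu=\varphi*m\text{ for a probability measure $m$ on }\R^d, \]
and $J(\nu):=\infty$ otherwise. The measure $m$ is unique, as the Fourier transform of $\varphi$ has no zeros.

\begin{theorem}\label{thm:critical}
Let the motion be \eqref{eq:ou} and let $\lambda_p=2\mu$. Almost surely, $L_t$ satisfies under $\Pb^T$ the LDP with speed $|X_t|/t$ and rate function $J$.
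\end{theorem}

\begin{rem}
The cheapest measure with barycentre $y$ is $\varphi*\delta_y$, and it costs $|y|^2/(2c_*)$. For the binary branching of \cite{AM} we have $c_*=\lambda p\sigma^2/\mu$, which is the limiting variance found there for a coordinate function.
\end{rem}

\subsection{Large branching rate: $\lambda_p>2\mu$}

The threshold in Theorem \ref{thm:small} is sharp for every drift of the form \eqref{eq:diff}.

\begin{theorem}\label{thm:exponent}
Let the motion be \eqref{eq:diff} and let $\lambda_p\ge2\mu$. For $0<\eps<\|\delta_\infty-\varphi\|$, almost surely
\[ \Pb^T(\|L_t-\varphi\|>\eps)=\exp\big(-|X_t|^{2\mu/\lambda_p+o(1)}\big). \]
If $\lambda_p>2\mu$, then $I(\delta_\infty)=I(\varphi)=0$.
\end{theorem}

Let $L^2(T)$ be the space of $\R^d$-valued functions $h=(h_w(s))_{s\ge0,\,w\in N_s}$ on the tree with
\[ \|h\|_2^2:=\int_0^\infty\sum_{w\in N_s}|h_w(s)|^2\dd s<\infty. \]
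For a ray $\zeta$ put $Y_h(\zeta):=\sigma\int_0^\infty e^{\mu s}h_{\zeta_s}(s)\dd s$. We will see that this integral converges for $\mm$-almost every $\zeta$ when $\lambda_p>2\mu$. Let $m_h$ be the law of $Y_h$ under $\mm$, and set
\[ J_T(\nu):=\inf\big\{\tfrac12\|h\|_2^2:\ h\in L^2(T),\ \nu=\varphi*m_h\big\}. \]

\begin{theorem}\label{thm:large}
Let the motion be \eqref{eq:ou} and let $\lambda_p>2\mu$. Almost surely, $L_t$ satisfies under $\Pb^T$ the LDP with speed $e^{2\mu t}$ and rate function $J_T$. This rate function is not deterministic.
\end{theorem}

\subsection{Position-dependent branching and the annealed problem}\label{sec:ann}

Now a particle at $y$ branches at rate $\beta(y)$, where $\beta\ge0$ is Borel and locally bounded. Let
\[ Q_tf(y):=\E_y\big[e^{-\int_0^t\beta(\xi_s)\dd s}f(\xi_t)\big] \]
be the semigroup of a particle killed when it branches. We assume the following.
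\begin{description}
\item[(B)] $F$ is a polynomial, the system does not explode, and (A) holds for the kernels $Q_t$ with a set $K$ on which $\inf_K\beta>0$.
\end{description}
For the diffusions and jump processes mentioned after (A), the last requirement holds if $\beta$ is bounded below near $x$.

For $f\in C(\bar E)$ put $w^f_t(y):=\E_ye^{\ip{X_t}f}\in(0,\infty]$. Conditioning on the first branching gives
\begin{equation}\label{eq:kpp}
w_t=Q_te^f+\int_0^tQ_s\big(\beta F(w_{t-s})\big)\dd s .
\end{equation}
This is the mild form of the F-KPP equation $\partial_tw=\mathcal Lw+\beta(F(w)-w)$ with $w_0=e^f$, where $\mathcal L$ generates the motion. Iterating \eqref{eq:kpp} from $0$ and using non-explosion shows that $w^f$ lies below every nonnegative supersolution. Define
\[ \cG:=\{f\in C(\bar E):\ w_t^f(x)<\infty\text{ for all }t\},\qquad I^{\rm a}(\nu):=\sup_{f\in\cG}\ip\nu f. \]

\begin{theorem}\label{thm:annealed}
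Assume (B). Let $t\to\infty$ and $N\to\infty$ in any way such that $t/N\to0$. For every Borel set $A\subset\cP$, the lower and upper limits of
\[ \frac1N\log\Pb_x\big(|X_t|\ge N,\ L_t\in A\big) \]
lie between $-\inf_{A^\circ}I^{\rm a}$ and $-\inf_{\bar A}I^{\rm a}$.
\end{theorem}

Let $\Psi_r(y,\cdot):=\E_yX_r$, and let $\cZ_r$ be the closed convex hull in $\cP$ of the measures $\Psi_r(y,\cdot)/\Psi_r(y,E)$, $y\in E$. By the semigroup property these compact sets decrease with $r$.

\begin{theorem}\label{thm:zeros}
Assume (B), $0<\inf\beta\le\sup\beta<\infty$, and $P_s(y,\cdot)\ll P_{s+1}(x,\cdot)$ for all $y\in E$ and $s>0$. Then
\[ \{I^{\rm a}=0\}=\bigcap_{r>0}\cZ_r\ne\emptyset. \]
In particular, in the regime of Theorem \ref{thm:annealed}, $L_t$ conditioned on $|X_t|\ge N$ satisfies the LDP with speed $N$ and rate function $I^{\rm a}$.
\end{theorem}

\subsubsection*{General remarks}

\begin{rem}
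The regimes of the central limit theorem are separated by comparing $\lambda_p$ with twice the spectral gap \cite{RSZ}. Inserting a high potential barrier in a compact set makes the gap as small as we like and does not change $\mu$ in \eqref{eq:diff}. So the transitions for fluctuations and for large deviations are different in general, although they coincide for the OU process.
\end{rem}

\begin{rem}
By Theorem \ref{thm:zeros}, $I^{\rm a}$ has a single zero exactly when the normalised mean measures converge weakly to one limit, \emph{uniformly in the starting point}. For the OU system with constant $\beta$, the set $\cZ_r$ is the closure of the mixtures of translates of $P_r(0,\cdot)$. Hence $\{I^{\rm a}=0\}$ is the closure of the set of all measures $\varphi*m$, for every branching rate. In view of Theorem \ref{thm:small}, the quenched and annealed rate functions have different zeros when $\lambda_p<2\mu$.
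\end{rem}

\begin{rem}
Some questions remain open here. We do not identify the slower annealed LDP on the set $\{I^{\rm a}=0\}$. For a nonlinear drift with $\lambda_p\ge2\mu$ we determine only the exponent of the speed. The quenched results require a constant branching rate.
\end{rem}

\section{Proofs}\label{sec:proofs}

Up to Section \ref{sec:pcrit}, $n$ and $r$ are integers and we work with a tree in a suitable set of full measure on survival. Constants, and the meaning of ``$n$ large'', may depend on $T$ unless we say otherwise.

\subsection{Preliminaries}

We use the standard consequence of the data processing inequality for the relative entropy $H$:
\begin{equation}\label{eq:entropy}
\log\Pb(A)\ge-\frac{H(\mathbb Q\,|\,\Pb)+\log2}{\mathbb Q(A)}.
\end{equation}
Given $T$ and the motion up to time $n-r$, the conditional mean of $L_n$ is
\[ L_{n,r}:=\frac1{|X_n|}\sum_{u\in N_n}P_r(\xi_u(n-r),\cdot). \]

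\begin{lemma}\label{lem:hoeffding}
For every $r$ and $\eps>0$ there is $c>0$ such that $\Pb^T(\|L_n-L_{n,r}\|>\eps)\le e^{-c|X_n|}$ for large $n$.
\end{lemma}

\begin{proof}
It suffices to treat $\ip{L_n-L_{n,r}}f$ for a single $f$ with $|f|\le1$. By Fact \ref{fact:count}, the families $D_w$, $w\in N_{n-r}$, with more than $M$ members contain asymptotically a fraction $\rho^{-r}\E[|X_r|;|X_r|>M]$ of the particles. Choose $M$ so that this is less than $\eps/4$. The other families contribute conditionally independent terms to $\ip{X_n}f$. These are bounded by $|D_w|$, and the sum of $|D_w|^2$ over them is at most $M|X_n|$. Hoeffding's inequality finishes the proof.
\end{proof}

We will prove the quenched theorems along the integers. The same proofs apply along each lattice $\delta\mathbb N$, $\delta=2^{-j}$, and the rate functions do not depend on $\delta$, by uniqueness. The next lemma then gives the statements for real times, because all our speeds are $O(|X_t|)$ and change by a factor close to $1$ over a short time.

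\begin{lemma}
Assume (U) and fix $\eps\in(0,1)$ and $M>0$. Let $\delta$ be small enough and put $t'=\delta\lfloor t/\delta\rfloor$. Then for large $t$ we have $\big||X_t|/|X_{t'}|-1\big|\le\eps$ and $\Pb^T(\|L_t-L_{t'}\|>6\eps)\le e^{-M|X_{t'}|}$.
\end{lemma}

\begin{proof}
Let $\chi_0$ be $1_{\{\tau\le\delta\}}$ times the number of particles that live at some time in $[0,\delta]$. Then $\E\chi_0<\eps$ for small $\delta$. By Fact \ref{fact:count} on the lattice $\delta\mathbb N$, all but $\eps|X_{t'}|$ of the particles at either of the times $t',t$ live throughout $[t',t'+\delta]$. These particles move independently. Each moves by more than $\eps$ in the metric $\|\delta_y-\delta_z\|$ with probability at most $q_\delta$, and $q_\delta\to0$ by (U). The probability that more than $\eps|X_{t'}|$ of them do so is at most $(2q_\delta^\eps)^{|X_{t'}|}$. Outside this event $\|X_t-X_{t'}\|\le5\eps|X_{t'}|$, and so $\|L_t-L_{t'}\|\le6\eps$.
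\end{proof}

\subsection{LDP for a general motion}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
Let $g$ be a continuous concave function on $\cP$. Put $\hat g(\eta):=|\eta|\,g(\eta/|\eta|)$ and $\hat g(0):=0$. By concavity, $\hat g(\eta+\eta')\ge\hat g(\eta)+\hat g(\eta')$. Define
\[ A_n(T)=A_n^g(T):=\inf_{y\in K}\log\E^T_ye^{\hat g(X_n)},\qquad a_n=a_n^g:=\rho^{-n}\E A_n. \]
The function $A_n$ is universally measurable, $|A_n|\le\|g\|_\infty|X_n|$, and $A_0=a_0$ is a constant.

\emph{Step 1: convergence of $A_n/|X_n|$.} Let $\ed_j(T)$ be the number of edges of the tree cut at time $j$, that is, the number of particles born by time $j$. Then $\ed_1\in L^2$ and $\E\ed_j=O(\rho^j)$. By (A1) there is a deterministic $c<\infty$ with the following property: from any $y\in K$, with $\Pb_y^T$-probability at least $e^{-c\ed_1}$, every edge of the tree cut at time $1$ ends in $K$. By the Markov property and the superadditivity of $\hat g$,
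\begin{equation}\label{eq:defect}
\Delta_n(T):=A_n(T)+c\,\ed_1(T)-\sum_{w\in N_1}A_{n-1}(T_w)\ge0,\qquad n\ge1.
\end{equation}
We have $\Delta_n\le2\|g\|_\infty|X_n|+c\,\ed_1$ and
\[ \rho^{-n}\E\Delta_n=a_n-a_{n-1}+c\rho^{-n}\E\ed_1. \]
The sequence $a_n$ is bounded and the left side is nonnegative. Hence $\sum_n\rho^{-n}\E\Delta_n<\infty$, and $a_n$ converges to a limit $\Lambda[g]$. Iterating \eqref{eq:defect} gives the identity
\[ A_n(T)=a_0|X_n|+\sum_{k=1}^n\ \sum_{w\in N_{n-k}}(\Delta_k-c\,\ed_1)(T_w). \]
Apply Fact \ref{fact:count} to $\chi_k=\Delta_k$ and to $\chi_k=\ed_1$, $k\ge1$. The limiting series telescopes, so
\begin{equation}\label{eq:An}
A_n(T)/|X_n|\to\Lambda[g]\qquad\text{a.s.\ on survival.}
\end{equation}

\emph{Step 2: the starting point $x$.} Let $T^+$ be $T$ with the life of the root prolonged by one unit. Its law is that of $T$ conditioned on $\tau>1$, so \eqref{eq:An} holds for $T^+$ too. For $n>\tau$ there is a function $\psi\ge0$ of the position of the first branching such that
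\[ \E_x^Te^{\hat g(X_n)}=P_\tau\psi(x),\qquad \E_y^{T^+}e^{\hat g(X_{n+1})}=P_{\tau+1}\psi(y). \]
By (A2), with a constant $C$ that depends on $\tau$ but not on $n$,
\[ A_n(T)\le\log\E_x^Te^{\hat g(X_n)}\le A_{n+1}(T^+)+\log C. \]
The tree $T^+$ has $|X_n|$ particles at time $n+1$. Therefore, almost surely,
\begin{equation}\label{eq:laplace}
\frac1{|X_n|}\log\E^T_xe^{|X_n|g(L_n)}\to\Lambda[g].
\end{equation}
Both sides are $1$-Lipschitz in $g$ for the supremum norm, and $C(\cP)$ is separable. So \eqref{eq:laplace} holds a.s.\ for all continuous concave $g$ simultaneously.

\emph{Step 3: the LDP.} The continuous concave functions on the compact set $\cP$ include the affine ones and are closed under finite minima. By Bryc's theorem \cite[Theorem 4.4.10]{DZ}, the existence of the limits \eqref{eq:laplace} for such a class implies an LDP with some rate function $I$. Varadhan's lemma gives $\Lambda[g]=\sup(g-I)$. With $g_{k,\nu}:=-k\|\cdot-\nu\|$ we obtain
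\begin{equation}\label{eq:Ik}
I(\nu)=-\lim_{k\to\infty}\Lambda[g_{k,\nu}],
\end{equation}
so $I$ is deterministic.

\emph{Step 4: convexity.} Let $\nu=(\nu_++\nu_-)/2$, $g=g_{k,\nu}$ and $g_\pm=g_{k,\nu_\pm}$. Note that $\hat g(\eta)=-k\|\eta-|\eta|\nu\|$ and $\|\nu_\pm-\nu\|\le1$. Attach independent fair signs $\epsilon_w$ to the particles $w\in N_{n-r}$. Keep the system in $K$ at the times $1,\dots,n-r$ as in Step 1, and use the triangle inequality. This gives
\[ A_n^g(T)\ge-c\sum_{j<n-r}\sum_{w\in N_j}\ed_1(T_w)+\sum_{w\in N_{n-r}}A_r^{g_{\epsilon_w}}(T_w)-k\Big|\sum_{w\in N_{n-r}}\epsilon_w|D_w|\Big|. \]
For fixed $r$ the last term has mean $O(\rho^{n/2})$. Take expectations, divide by $\rho^n$ and let $n\to\infty$:
\[ \Lambda[g]\ge\tfrac12\big(a_r^{g_+}+a_r^{g_-}\big)-O(\rho^{-r}). \]
Let $r\to\infty$ and then $k\to\infty$. By \eqref{eq:Ik}, $I(\nu)\le(I(\nu_+)+I(\nu_-))/2$. Being lower semicontinuous, $I$ is convex. Its Legendre transform is $\Lambda(f):=\Lambda[\ip\cdot f]$, so convex duality gives the stated formula for $I$.
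\end{proof}

\subsection{Small branching rate and the exponent of the speed}

Let the motion be \eqref{eq:diff}. It is nondegenerate and $1+|y|^2$ is a Lyapunov function. Hence it is conservative, and $P_r(y,\cdot)\to\varphi$ in total variation, locally uniformly in $y$ \cite{MT}.

\begin{lemma}\label{lem:lyap}
Let $\gamma>\lambda_p$ and $0<\kappa<2\mu$, and put $s_n:=e^{-(\gamma-\kappa)^+n}|X_n|$. There is $C_1$, and for each $\eps>0$ there is $\theta>0$, such that for large $n$, all $r\le n$ and all $R>0$,
\begin{equation}\label{eq:tight}
\Pb^T\Big(\#\{u\in N_n:|\xi_u(n-r)|>R\}>2\eps|X_n|\Big)\le\exp\big(-\theta e^{-\kappa r}(\eps R^2-C_1)s_n\big).
\end{equation}
Consequently, for each $\eps>0$ there is $c>0$ such that for large $n$,
\begin{equation}\label{eq:conc}
\Pb^T(\|L_n-\varphi\|>6\eps)\le2e^{-cs_n}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\mu'$ with $\kappa<2\mu'<2\mu$, and $C_0\ge0$ such that $y\cdot b(y)\le-\mu'|y|^2+C_0$ for all $y$. Let
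\[ S:=\{u\in N_n:\ |D_{u_{n-k}}|\le Me^{\gamma k}\text{ for }k=0,\dots,n\}. \]
Apply Fact \ref{fact:count} to $\chi_k=|X_k|1_{\{|X_k|>Me^{\gamma k}\}}$. Here $\rho^{-k}\E\chi_k\le M^{-1}e^{-(\gamma-\lambda_p)k}\E V_\infty^2$. So we can fix $M$ such that $|N_n\setminus S|\le\eps|X_n|$ for large $n$.

Put $\theta:=(2\mu'-\kappa)/(2\sigma^2Me^\gamma)$. For $s\le n$ and $w\in N_s$ define
\[ \alpha_w(s):=\theta e^{-(\gamma-\kappa)^+n}e^{-\kappa(n-s)}|D_w\cap S|,\qquad U_s:=\sum_{w\in N_s}\alpha_w(s)|\xi_w(s)|^2. \]
Under $\Pb^T$ the weights are deterministic. At a branching time the weight of the parent equals the sum of the weights of its children, so $U$ is continuous. Also $|D_w\cap S|\le Me^{\gamma(n-s+1)}$, and hence $2\sigma^2\alpha_w\le2\mu'-\kappa$. By It\^o's formula, the drift of $e^{U_s}$ divided by $e^{U_s}$ is
\[ \sum_{w\in N_s}\alpha_w\Big(\kappa|\xi_w|^2+2\xi_w\cdot b(\xi_w)+d\sigma^2+2\sigma^2\alpha_w|\xi_w|^2\Big)\le(2C_0+d\sigma^2)\,\theta e^{-\kappa(n-s)}s_n. \]
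Nonnegative local supermartingales are supermartingales. With $C_1:=|x|^2+(2C_0+d\sigma^2)/\kappa$ we get
\[ \E^Te^{U_s}\le\exp\big(C_1\theta e^{-\kappa(n-s)}s_n\big). \]
On the event in \eqref{eq:tight} we have $U_{n-r}\ge\eps R^2\theta e^{-\kappa r}s_n$. Chebyshev's inequality proves \eqref{eq:tight}.

Now choose $R$ with $\eps R^2>C_1$, and then $r$ with $\sup_{|y|\le R}\|P_r(y,\cdot)-\varphi\|\le\eps$. Outside the event in \eqref{eq:tight}, $\|L_{n,r}-\varphi\|\le5\eps$. Lemma \ref{lem:hoeffding} gives \eqref{eq:conc}.
\end{proof}

For $\gamma$ close to $\lambda_p$ we have $s_n\to\infty$. So $L_n\to\varphi$ in $\Pb^T$-probability, and $I(\varphi)=0$, for every branching rate.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $\lambda_p<\gamma=\kappa<2\mu$, so that $s_n=|X_n|$. By \eqref{eq:conc} and the LDP lower bound, $I(\nu)>0$ for $\nu\ne\varphi$. If $\nu(\{\infty\})>2\eps$, then the measures which give mass more than $2\eps$ to the complement of the closed ball of radius $R$ form an open neighbourhood of $\nu$. By \eqref{eq:tight} with $r=0$, $I(\nu)\ge\theta(\eps R^2-C_1)$ for every $R$.
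\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
The upper bound on the probability is \eqref{eq:conc} with $\gamma\downarrow\lambda_p$ and $\kappa\uparrow2\mu$.

For the lower bound fix $\mu''>\mu$ and $R_0>0$ such that $y\cdot b(y)\ge-\mu''|y|^2$ for $|y|\ge R_0$. Apply It\^o's formula to $e^{\mu''s}|\xi_s|$. Until $\xi$ enters the ball of radius $R_0$,
\begin{equation}\label{eq:radial}
|\xi_s|\ge e^{-\mu''s}(|\xi_0|+M_s),\qquad M_s:=\sigma\int_0^se^{\mu''z}\dd W_z,
\end{equation}
where $W$ is a real Brownian motion.

With positive probability the root is at distance at least $e^{\mu''\tau}R_0+1$ from the origin at time $\tau/2$. Restart \eqref{eq:radial} at that time. By the reflection principle, with probability at least $ce^{-CR^2}$ the martingale $M$ stays above $-1$ for time $\tau/2$ and ends above $e^{\mu''\tau}R$. Thus the root is at distance at least $R$ at time $\tau$ with probability at least $c'e^{-CR^2}$.

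Take $R=ne^{\mu''n}$. By Doob's inequality, $\sup_{s\le n}|M_s|\le R/2$ with probability $1-O(n^{-2})$. Apply \eqref{eq:radial} from time $\tau$ along each line of descent. Given the above event, each particle of $N_n$ is at distance at least $n/2$ with probability $1-O(n^{-2})$. By Markov's inequality, for every neighbourhood $O$ of $\delta_\infty$ and large $n$,
\[ \Pb^T(L_n\in O)\ge\tfrac12c'\exp\big(-Cn^2e^{2\mu''n}\big). \]
Letting $\mu''\downarrow\mu$ proves the lower bound. If $\lambda_p>2\mu$, the exponent can be made $o(|X_n|)$, so $I(\delta_\infty)=0$.
\end{proof}

\subsection{Gaussian estimates for the OU system}

Let the motion be \eqref{eq:ou}, so that each coordinate of $\varphi$ has variance $v:=\sigma^2/(2\mu)$. Let $B$ be the driving Brownian motion, indexed by $T$. For $u\in N_n$ we have $\xi_u(n)=xe^{-\mu n}+Y_u^{0,n}$, where
\[ Y_u^{i,j}:=\sigma\int_i^je^{-\mu(n-s)}\dd B_u(s). \]
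Put $m_{n,r}:=|X_n|^{-1}\sum_{u\in N_n}\delta_{Y_u^{0,n-r}}$. Then $L_{n,r}=m_{n,r}*\delta_{xe^{-\mu n}}*P_r(0,\cdot)$. By Lemma \ref{lem:hoeffding}, for each $\eps>0$ and each sufficiently large $r$ there is $c>0$ such that
\begin{equation}\label{eq:smooth}
\Pb^T(\|L_n-\varphi*m_{n,r}\|>2\eps)\le e^{-c|X_n|}\qquad\text{for large }n.
\end{equation}
Comparing Gaussian laws in total variation also gives
\begin{equation}\label{eq:lip}
\|\varphi*\delta_y-\varphi*\delta_z\|\le C_\varphi|y-z|.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $0\le j\le n-r$. Let $S\subset N_n$ and $\Theta>0$ depend only on $T$, and suppose that
\[ \sigma^2\int_j^ne^{-2\mu(n-s)}|D_{u_s}|\dd s\le\Theta\qquad\text{for all }u\in S. \]
Then for all $z>0$,
\[ \Pb^T\bigg(\Big(\frac1{|X_n|}\sum_{u\in S}|Y_u^{j,n-r}|^2\Big)^{1/2}\ge z+\sqrt{dv}\,e^{-\mu r}\bigg)\le\exp\Big(-\frac{z^2|X_n|}{2\Theta}\Big). \]
\end{lemma}

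\begin{proof}
The $d$ coordinates of the centred Gaussian vector $(Y_u^{j,n-r})_{u\in S}$ are independent. Each has the covariance matrix with entries $\sigma^2\int_j^{n-r}e^{-2\mu(n-s)}1_{\{u_s=u'_s\}}\dd s$. These entries are nonnegative and the row sums are at most $\Theta$, so the operator norm is at most $\Theta$. The diagonal entries are at most $ve^{-2\mu r}$. Apply Gaussian concentration to the Euclidean norm of the vector.
\end{proof}

\subsection{LDP for large branching rate}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put
\[ \Sigma_j^2:=\sigma^2\int_j^\infty e^{2\mu s}\sum_{w\in N_s}\mm(w)^2\dd s. \]
The variable $V_\infty^2\Sigma_0^2$ has mean $\sigma^2\E V_\infty^2/(\lambda_p-2\mu)$. So $\Sigma_0<\infty$ and $\Sigma_j\to0$ almost surely. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int\mm(\mathrm d\zeta)\ \sigma\int_j^\infty e^{\mu s}|h_{\zeta_s}(s)|\dd s\le\Sigma_j\|h\|_2.
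\end{equation}
In particular $Y_h$ is well defined.

Consider the space of continuous maps $\omega:T\to\R^d$ that vanish at the root, with locally uniform convergence. By Schilder's theorem on each edge and a projective limit, $e^{-\mu n}B$ satisfies the LDP in this space with speed $e^{2\mu n}$. The rate function is $\frac12\|\dot\omega\|_2^2$, and its level sets are compact. Define
\[ \Gamma_j(\omega):=\varphi*\sum_{w\in N_j}\mm(w)\,\delta_{y_w(\omega)},\qquad y_w(\omega):=\sigma\int_0^je^{\mu s}\dd\omega(w_s). \]
The integral is understood by parts, so $\Gamma_j$ is continuous. Put $\Gamma(\omega):=\varphi*m_{\dot\omega}$ if $\omega$ has finite energy, and $\Gamma(\omega):=\varphi$ otherwise. By \eqref{eq:lip} and \eqref{eq:CS}, $\Gamma_j\to\Gamma$ uniformly on level sets. By the extended contraction principle \cite[Theorem 4.2.23]{DZ}, the LDP with rate function $J_T$ follows once we show that, for every $\eps'>0$,
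\begin{equation}\label{eq:approx}
\lim_{j\to\infty}\limsup_{n\to\infty}e^{-2\mu n}\log\Pb^T\big(\|L_n-\Gamma_j(e^{-\mu n}B)\|>\eps'\big)=-\infty.
\end{equation}

Fix $\eps>0$, and $r$ so large that \eqref{eq:smooth} holds and $\sqrt{dv}\,e^{-\mu r}\le\eps$. Let $\delta:=(\lambda_p-2\mu)/2$ and
\[ S:=\{u\in N_n:\ V^*(T_{u_i})\le e^{\delta i}\text{ for }i=j,\dots,n\}. \]
Then
\[ \rho^{-n}|N_n\setminus S|\le\sum_{i\ge j}\rho^{-i}\sum_{w\in N_i}V^*(T_w)1_{\{V^*(T_w)>e^{\delta i}\}}. \]
The $i$-th term has mean at most $e^{-\delta i}\E(V^*)^2$, so the series converges a.s. Hence $|N_n\setminus S|\le\eps|X_n|$ when $j$ and $n$ are large. For $u\in S$ and $s\in[i,i+1)$ with $j\le i<n$, we have $|D_{u_s}|\le\rho^{n-i}e^{\delta i}$. So Lemma \ref{lem:gauss} applies with
\[ \Theta=Ce^{2\delta n-\delta j}, \]
where $C$ depends on neither $j$ nor $n$. We use it with $z=\eps$.

Note that $Y_u^{0,n-r}=y_{u_j}(e^{-\mu n}B)+Y_u^{j,n-r}$, and that $|D_w|/|X_n|\to\mm(w)$ for $w\in N_j$. Outside the events in \eqref{eq:smooth} and Lemma \ref{lem:gauss}, \eqref{eq:lip} therefore gives
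\[ \|L_n-\Gamma_j(e^{-\mu n}B)\|\le(4+2C_\varphi)\eps+o(1). \]
The two events have total probability at most $e^{-c|X_n|}+\exp(-\eps^2|X_n|/(2\Theta))$. Here $e^{-2\mu n}|X_n|\to\infty$ and $e^{-2\mu n}|X_n|/\Theta\to V_\infty e^{\delta j}/C$. This proves \eqref{eq:approx}.

Finally, the barycentre of $\varphi*m_h$ is $\sigma\int_0^\infty e^{\mu s}\sum_{w\in N_s}\mm(w)h_w(s)\dd s$. So the minimum of $J_T$ over measures with barycentre $y$ is $|y|^2/(2\Sigma_0^2)$. The variable $\Sigma_0^2$ is finite and at least $\sigma^2\tau$, which is unbounded. Hence it is not a.s.\ constant.
\end{proof}

\subsection{LDP for critical branching rate}\label{sec:pcrit}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Since $\lambda_p=2\mu$, for $w\in N_s$ we have
\begin{equation}\label{eq:crit}
e^{-2\mu(n-s)}|D_w|=V_{n-s}(T_w).
\end{equation}

\emph{Upper bound.} The set $\{J\le a\}$ is compact, as the image of $\{m:\int|y|^2\dd m\le2c_*a\}$ under $m\mapsto\varphi*m$. Let $A$ be closed and $0<a<\inf_AJ$. Choose $\eps>0$ such that $A$ is at distance more than $3\eps$ from $\{J\le a\}$.

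Fix $\delta>0$. Let $S$ be the set of particles which satisfy the hypothesis of Lemma \ref{lem:gauss} with $j=0$ and $\Theta=(c_*+\delta)n$. By \eqref{eq:crit} and Fact \ref{fact:ray} with $M=\infty$, $|N_n\setminus S|=o(|X_n|)$. Let $m'$ be $m_{n,r}$ with the atoms of the particles outside $S$ moved to $0$. Then $\|\varphi*m_{n,r}-\varphi*m'\|\le\eps$ for large $n$. If $L_n\in A$ and the event in \eqref{eq:smooth} does not occur, then $J(\varphi*m')>a$, that is,
\[ \frac1{|X_n|}\sum_{u\in S}|Y_u^{0,n-r}|^2>2c_*a. \]
By Lemma \ref{lem:gauss}, for all large $r$,
\[ \limsup_{n\to\infty}\frac n{|X_n|}\log\Pb^T(L_n\in A)\le-\frac{\big(\sqrt{2c_*a}-\sqrt{dv}\,e^{-\mu r}\big)^2}{2(c_*+\delta)}. \]
As $r\to\infty$ and $\delta\to0$ the right side tends to $-a$.

\emph{Lower bound.} Recall that $\max_{w\in N_j}\mm(w)\to0$. So every measure with a finite second moment can be approximated, weakly and together with that moment, by measures of the form $m=\sum_{w\in N_j}\mm(w)\delta_{y_w}$. It suffices to prove the lower bound for a neighbourhood $O$ of $\varphi*m$ with such an $m$. Every descendant of $w\in N_j$ inherits the label $y_w$.

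Fix $M<\infty$ and put $c_M:=\sigma^2\E[V_\infty(V_\infty\wedge M)]$. Let $\mathbb Q_n$ be obtained from $\Pb^T$ by adding to $B$ the drift
\[ h_w(s):=\frac\sigma{c_Mn}\,e^{\mu(n-s)}\big(V_{n-s}(T_w)\wedge M\big)\,y_w,\qquad j\le s\le n,\ w\in N_s. \]
This displaces the particle $u\in N_n$ by $\alpha_uy_u$, where
\[ \alpha_u:=\frac{\sigma^2}{c_Mn}\int_j^n\big(V_{n-s}(T_{u_s})\wedge M\big)\dd s\le\frac{\sigma^2M}{c_M}. \]
By Fact \ref{fact:ray}, $|X_n|^{-1}\sum_u|\alpha_u-1|\to0$. For each $w\in N_j$ with $\mm(w)>0$, the empirical distribution of the undisplaced positions in $D_w$ tends to $\varphi$ in probability. This is \eqref{eq:conc} for the tree $T_w$, since the contribution $e^{-\mu(n-j)}\xi_w(j)$ of the starting point vanishes. Hence $\mathbb Q_n(L_n\in O)\to1$.

By the Cameron--Martin formula and \eqref{eq:crit},
\begin{align*}
H(\mathbb Q_n\,|\,\Pb^T)=\tfrac12\|h\|_2^2&\le\frac{\sigma^2}{2c_M^2n^2}\int_j^n\sum_{w\in N_s}|D_w|\big(V_{n-s}(T_w)\wedge M\big)|y_w|^2\dd s\\
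&=\frac1{2c_Mn}\sum_{u\in N_n}\alpha_u|y_u|^2=\frac{|X_n|}n\Big(\frac1{2c_M}\int|y|^2\dd m+o(1)\Big).
\end{align*}
Apply \eqref{eq:entropy} and let $M\to\infty$, so that $c_M\to c_*$.
\end{proof}

\subsection{The annealed LDP}

We now work in the setting of Section \ref{sec:ann}, and all times are real. The first step is a bound that is uniform in time just below the blow-up threshold.

\begin{lemma}\label{lem:apriori}
For $f\in C(\bar E)$ and $\eps>0$ there is $C<\infty$ such that, for all $t$ and $y$,
\[ w_t^f(y)<\infty\quad\Longrightarrow\quad w_t^{f-\eps}(y)\le C. \]
\end{lemma}

\begin{proof}
Let $G(z):=F(z)-z$. Let $F_\delta$ be the generating function at time $\delta$ of the Galton--Watson process with branching rate $1$. It is the time-$\delta$ flow of $\dot z=G(z)$. Since $\deg F\ge2$, it is a smooth increasing convex bijection from a \emph{bounded} interval $[0,R_\delta)$ onto $[F_\delta(0),\infty)$, with $F_\delta'>0$ and $F_\delta'G=G\circ F_\delta$. Its inverse $\Phi$ is therefore smooth and concave, and
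\begin{equation}\label{eq:Phi}
0\le\Phi<R_\delta,\qquad\Phi'G=G\circ\Phi.
\end{equation}
Let $q$ be the smallest fixed point of $F$ in $[0,1]$, and let $z_0:=q\wedge\inf e^f$. As $F(z_0)\ge z_0$, the process $z_0^{|X_t|}$ is a submartingale, so $w:=w^f\ge z_0$. Choose $\delta$ so small that $F_\delta(0)\le z_0$ (both vanish if $q=0$) and $\Phi(e^f)\ge e^{f-\eps}$.

Put $\tilde w:=\Phi(w)$ where $w<\infty$, and $\tilde w:=\infty$ elsewhere. We claim that $\tilde w$ is a supersolution of \eqref{eq:kpp} with initial value $\Phi(e^f)$. Then $w^{f-\eps}\le\tilde w$, which proves the lemma with $C=R_\delta$.

Only points with $w_t(y)<\infty$ need to be checked. Start $\xi$ at $y$ and let $\beta_s:=\beta(\xi_s)$ and $k_s:=\exp(-\int_0^s\beta_z\dd z)$. By \eqref{eq:kpp} and the Markov property,
\[ k_sw_{t-s}(\xi_s)+\int_0^sk_z\beta_zF(w_{t-z}(\xi_z))\dd z,\qquad0\le s\le t, \]
is a martingale. Hence $w_{t-s}(\xi_s)$ has a finite c\`adl\`ag version $U_s$, and $U_s+\int_0^s\beta_zG(U_z)\dd z$ is a local martingale. By It\^o's formula, concavity and \eqref{eq:Phi}, $\Phi(U_s)+\int_0^s\beta_zG(\Phi(U_z))\dd z$ is a local supermartingale. So is
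\[ k_s\Phi(U_s)+\int_0^sk_z\beta_zF(\Phi(U_z))\dd z. \]
This process is nonnegative, so it is a supermartingale. Comparing its means at $s=0$ and $s=t$ proves the claim.
\end{proof}

Since $\int_0^tQ_s\beta\dd s\le1$, the lemma and \eqref{eq:kpp} give the following implication, for every $y$:
\begin{equation}\label{eq:ae}
w_r^f<\infty\ \ Q_s(y,\cdot)\text{-a.e.\ for all }r,s>0\quad\Longrightarrow\quad\sup_tw_t^{f-\eps}(y)\le\sup e^f+F(C).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:annealed}]
\emph{Upper bound.} Let $A$ be closed and $0<a<\inf_AI^{\rm a}$. By compactness there are $\eps>0$ and finitely many $g_i\in\cG$ such that the sets $\{\nu:\ip\nu{g_i-\eps}>a\}$ cover $A$. If $|X_t|\ge N$ and $L_t\in A$, then $\ip{X_t}{g_i-\eps}\ge aN$ for some $i$. By Lemma \ref{lem:apriori} and Chebyshev's inequality this has probability $O(e^{-aN})$, uniformly in $t$.

\emph{Replication.} Let $\pi:=Q_1(x,\cdot)/Q_1(x,E)$, and let $\Pi_t$ be the law of $X_t$ when the first particle has law $\pi$. Let $\ell:=\deg F$. We claim that there is $c\in(0,1)$ such that
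\begin{equation}\label{eq:rep}
\Pi_t\ge c^{k+t}\,\Pi_r^{*k}\qquad\text{for }0\le r\le t-3,\quad k=1+j(\ell-1),\quad j=0,1,\dots
\end{equation}
Here $\Pi_r^{*k}$ is the law of a sum of $k$ independent copies. By (A1), $\pi(K)>0$, and with probability at least $c_1^{t}$ the first particle is in $K$ at time $t-r-3$ and has not branched.

In the next unit of time we ask for exactly $j$ branchings, each into $\ell$ children, with every edge ending in $K$. The ordered branching times fill a simplex of volume $1/j!$, and there are at least $j!$ ways to choose the particles which branch. Each of the $1+j\ell$ edges and each branching contributes a factor bounded below, by (A1) and $\inf_K\beta>0$. So we obtain exactly $k$ particles, all in $K$, with probability at least $c_2^k$. Finally, (A2) gives $Q_2(y,\cdot)\ge c_3\pi$ for $y\in K$. This proves \eqref{eq:rep}.

\emph{A convex cone.} Let $\cC$ be the set of pairs $(\eta,a)$, with $\eta$ a finite positive measure on $\bar E$ and $a\ge0$, such that for every $\eps>0$,
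\[ \liminf_{t\to\infty,\ t/N\to0}\frac1N\log\Pi_t\big(\|X/N-\eta\|<\eps\big)\ge-a. \]
Here $N$ is real and $X$ denotes the canonical point measure. The set $\cC$ is closed, and it is invariant under multiplication by positive numbers. It contains $(0,a)$ for all $a\ge0$, because the first particle stays alone with probability at least $c_1^t$. It is closed under addition: use \eqref{eq:rep} with $k=\ell$ and $r=t-3$, and let $\ell-2$ of the copies approximate $0$. Thus $\cC$ is a weakly closed convex cone.

\emph{Lower bound.} Let $\nu\in\cP$ and $a:=I^{\rm a}(\nu)<\infty$; note that $a\ge0$ because $0\in\cG$. We claim that $(\nu,a)\in\cC$. If not, the Hahn--Banach theorem gives $f\in C(\bar E)$ and $\gamma\in\R$ with
\[ \ip\nu f>\gamma a,\qquad \ip{\eta'}f\le\gamma a'\quad\text{for all }(\eta',a')\in\cC. \]
Since $(0,1)\in\cC$, we have $\gamma\ge0$. After increasing $\gamma$ slightly and rescaling, we may take $\gamma=1$.

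Fix $r$ and $M\ge1$. Let $\Pi'$ have density $z^{-1}e^{\ip Xf}1_{\{|X|\le M\}}$ with respect to $\Pi_r$, where $z$ is the normalising constant. Let $\eta'$ be the mean of $X$ under $\Pi'$. Then $H(\Pi'|\Pi_r)=\ip{\eta'}f-\log z$. Use \eqref{eq:rep} with $k/N\to1$. The law of large numbers under $(\Pi')^{\otimes k}$ and \eqref{eq:entropy} show that
\[ \big(\eta',\ \ip{\eta'}f-\log z-\log c\big)\in\cC. \]
The separating inequality now reads $z\le1/c$. Letting $M\to\infty$, we get $\ip\pi{w_r^f}\le1/c$ for all $r$.

Since $w^f_{r+s}\ge Q_sw^f_r$, the function $w_r^f$ is finite $Q_{s+1}(x,\cdot)$-a.e. By (A2) it is finite $Q_s(x,\cdot)$-a.e. So \eqref{eq:ae} gives $f-\eps\in\cG$ for every $\eps>0$. Hence $I^{\rm a}(\nu)\ge\ip\nu f>a$, a contradiction.

It follows that $(\theta\nu,\theta a)\in\cC$ for every $\theta>1$. If $X_t/N$ is close to $\theta\nu$, then $|X_t|\ge N$ and $L_t$ is close to $\nu$. Also $\Pb_x(X_t\in\cdot)\ge Q_1(x,E)\,\Pi_{t-1}$. Letting $\theta\downarrow1$ gives the lower bound.
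\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
The mean mass satisfies $\Psi_r(y,E)\ge e^{\lambda_0r}$, where $\lambda_0:=(F'(1)-1)\inf\beta>0$.

Let $f\in\cG$. Then $w_r^f$ is finite $Q_{s+1}(x,\cdot)$-a.e. The kernels $Q_s$ and $P_s$ have the same null sets, so $w^f_r$ is finite $Q_s(y,\cdot)$-a.e.\ for every $y$. By \eqref{eq:ae}, $w^{f-\eps}$ is bounded by some $C'\ge1$. Jensen's inequality gives $\Psi_r(f-\eps)\le\log C'$ everywhere. Hence $\ip\nu f\le\eps+e^{-\lambda_0r}\log C'$ for $\nu\in\cZ_r$. Letting $r\to\infty$ and $\eps\to0$ shows that $I^{\rm a}=0$ on $\bigcap_r\cZ_r$.

Conversely, suppose $\nu\notin\cZ_r$. By separation there are $f\in C(\bar E)$ and $\delta>0$ such that $\ip\nu f>0$ and $\Psi_rf\le-\delta\Psi_r1\le-\delta$ everywhere. The branching rate and the number of children are bounded, so $\sup_{y,\,t\le r}\E_ye^{\theta_0|X_t|}<\infty$ for some $\theta_0>0$. For small $\theta>0$, therefore, $w^{\theta f}$ is finite up to time $r$, and
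\[ w_r^{\theta f}\le1-\theta\delta+O(\theta^2)\le1\qquad\text{uniformly on }E. \]
By the branching property $w_t^{\theta f}\le1$ for all $t\ge r$. Thus $\theta f\in\cG$ and $I^{\rm a}(\nu)>0$.

A decreasing family of nonempty compact sets has a nonempty intersection. So Theorem \ref{thm:annealed} with $A=\cP$ gives $\Pb_x(|X_t|\ge N)=e^{-o(N)}$, and the conditional LDP follows.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Fact \ref{fact:count}]
Put $\psi_k:=\rho^{-k}\chi_k$, $\psi^*:=\sup_k\psi_k$ and $R_{j,k}:=\rho^{-j}\sum_{w\in N_j}(\psi_k(T_w)-\E\psi_k)$. The double sum in the statement, divided by $\rho^n$, equals
\[ \sum_{j=0}^nV_j\,\E\psi_{n-j}+\sum_{j=0}^nR_{j,n-j}. \]
The first sum tends to $V_\infty\sum_k\E\psi_k$. For fixed $j$ we have $R_{j,k}\to0$ a.s.\ as $k\to\infty$, because $\sum_k\psi_k$ is integrable. By dominated convergence it remains to show that $\sum_j\E\sup_k|R_{j,k}|<\infty$.

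Write $R_{j,k}=R'_{j,k}+R''_{j,k}$, where the two terms are built in the same way from $\psi_k1_{\{\psi^*\le\rho^{j/2}\}}$ and $\psi_k1_{\{\psi^*>\rho^{j/2}\}}$. Given $N_j$, the trees $T_w$ are independent copies of $T$. Therefore
\[ \E\sup_k|R'_{j,k}|^2\le\rho^{-j}\sum_k\E[\psi_k^2;\psi^*\le\rho^{j/2}]\le\rho^{-j/2}\sum_k\E\psi_k \]
and
\[ \E\sup_k|R''_{j,k}|\le2\E[\psi^*;\psi^*>\rho^{j/2}]\le2\rho^{-j/2}\E(\psi^*)^2. \]
Both bounds decay geometrically in $j$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact:ray}]
We use the size-biased law of Lyons, Pemantle and Peres \cite{LPP} on trees with a marked ray,
\[ \hat\Pb(\mathrm dT,\mathrm d\zeta):=\Pb(\mathrm dT)\,V_\infty\,\mm(\mathrm d\zeta). \]
By the branching property, under $\hat\Pb$ the tree $T_{\zeta_s}$ with the remaining part of the ray has law $\hat\Pb$ and is independent of the marked tree up to time $s$. So the shift along the ray is measure preserving and ergodic. Moreover $\hat\E V^*=\E[V_\infty V^*]<\infty$. By Birkhoff's theorem,
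\[ \frac1n\int_0^n\big(V_\infty(T_{\zeta_s})\wedge M\big)\dd s\to\E[V_\infty(V_\infty\wedge M)]\qquad\hat\Pb\text{-a.s.} \]
Replacing $V_\infty$ by $V_{n-s}$ on the left changes it by at most
\[ \frac1n\int_0^n\sup_{t\ge r}|V_t-V_\infty|(T_{\zeta_s})\dd s+\frac1n\int_{n-r}^nV^*(T_{\zeta_s})\dd s. \]
By Birkhoff's theorem again, this tends to $\hat\E\sup_{t\ge r}|V_t-V_\infty|$, which is small for large $r$.

Let $\mathcal B_n\subset N_n$ be the set of particles which violate the inequality in the statement. We have shown that, a.s.\ on survival, $\mm$-almost every ray has $\zeta_n\notin\mathcal B_n$ for large $n$. By bounded convergence,
\[ \rho^{-n}\sum_{u\in\mathcal B_n}V_\infty(T_u)=V_\infty\,\mm(\zeta_n\in\mathcal B_n)\to0. \]
The set $\mathcal B_n$ is determined by the tree up to time $n$. So $\rho^{-n}\sum_{u\in\mathcal B_n}(V_\infty(T_u)-1)$ has second moment $O(\rho^{-n})$, and it tends to $0$ a.s. Hence $\rho^{-n}|\mathcal B_n|\to0$.
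\end{proof}

\end{document}
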